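# Factored Gradient Descent: Strict Complementarity without Global Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

Frank-Wolfe methods for semidefinite problems compute eigenvectors of the gradient. Factored gradient descent avoids this cost by writing $X=UU^\top$ and descending in $U$. For square $U$ there are no spurious local minima, so one expects a random start to give global convergence. We show that this expectation is false. For every dimension $n\ge5$ and every small step size, gradient flow included, we construct a smooth, strongly convex objective with a strictly complementary solution on which the method stays a constant away from optimality forever. This happens for every width of $U$ and every start in a ball around the origin. The iterates spiral toward a circle of strict saddle points. Spectral Frank-Wolfe solves the same instances at a linear rate.

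## 1 Introduction

We study the following problem in a symmetric $n\times n$ matrix $X$:

$$
\text{minimize}\quad f(X)\qquad\text{subject to}\quad \operatorname{tr}X\le\tau,\quad X\succeq0. \tag{1}
$$

**Problem setup.** The function $f$ is convex and $\beta$-smooth, meaning that $\nabla f$ is $\beta$-Lipschitz. We allow $\tau=\infty$ and write $X_\star$ for a solution. When $\tau=1$ and the trace constraint is active, (1) is the problem over the spectrahedron studied by Ding, Fei, Xu and Yang (2020).

**Applications.** Convex formulations of matrix sensing, matrix completion and phase retrieval have this form. The loss of a two-layer network with quadratic activations and fixed positive output weights is also of the form $f(UU^\top)$.

**Background and related works.** Two families of methods avoid projecting onto the feasible set.

The first computes extreme eigenvectors. The Frank-Wolfe method (FW) has error $O(\beta\tau^2/t)$ (Jaggi, 2013). Spectral Frank-Wolfe (SpecFW) converges linearly after a polynomial burn-in, under strict complementarity and quadratic growth (Ding et al., 2020). Garber (2026) obtains a global linear rate under quadratic growth when all solutions have the same rank.

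The second family uses the factorization of Burer and Monteiro (2003). Its basic member is factored gradient descent (FGD), which needs only matrix products.

> **Algorithm 1: Factored gradient descent**
>
> **Input:** $U_0\in\mathbb R^{n\times k}$ and a step size $\eta>0$. Write $X_t=U_tU_t^\top$.
>
> **for** $t=0,1,\dots$
>
> - **Gradient step:** $U'=U_t-\eta\nabla f(X_t)U_t$.
> - **Rescaling:** $U_{t+1}=\min\{1,\sqrt\tau/\|U'\|\}\,U'$.

By $\eta=0$ we mean the gradient flow $\dot U=-\nabla f(UU^\top)U$, with $\tau=\infty$. The following is known about this approach.

- *Local behavior.*  - FGD converges linearly near a solution under restricted strong convexity (Bhojanapalli et al., 2016).
  - Ding (2026) characterizes local quadratic growth of overparameterized factorizations of semidefinite programs through strict complementarity.
- *Landscape.*
  - For $k\ge n$, every nonoptimal stationary point is a strict saddle (Burer and Monteiro, 2005; Journée et al., 2010).
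  - The failures exhibited by Waldspurger and Waters (2020) and O'Carroll et al. (2022) use $k<n$ and spurious second-order critical points.
- *Global behavior.*
  - The starting points from which gradient descent converges to a strict saddle form a null set (Lee et al., 2019).
  - Similarly, Chizat and Bach (2018) and Bach and Chizat (2022) show that a sufficiently overparameterized flow reaches a global minimum *provided that it converges*.
  - Unconditional guarantees use extra structure, such as restricted isometry (Stöger and Soltanolkotabi, 2021), or added noise (Jin et al., 2017).
  - Du et al. (2017) show that escaping saddles can take exponential time for general nonconvex functions.

This leaves a basic question. *With enough columns and a random start, does FGD minimize every smooth convex function?* If it did, the eigenvector computations of the first family would not be needed for correctness.

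**Our contributions.** The answer is no, even under the conditions that make the first family converge linearly. We are not aware of an earlier counterexample.

- We construct a $C^\infty$, smooth, strongly convex $f$ with a strictly complementary rank-three solution. FGD never approaches that solution, for *any* width $k$ and *any* start in a ball around the origin (Theorem 2).
- The same holds for gradient flow. Hence the convergence hypothesis in the overparameterized theory cannot be removed.
- Even for polynomial objectives, FGD has no global rate in terms of dimension, smoothness, strong convexity and the complementarity gap (Corollary 6).
- The failure extends to rectangular factorizations with weight decay (Corollary 7).

| Method | Eigenvectors needed | Behavior on the instances of Theorem 2 with $\tau=1$ |
|---|---|---|
| FW | yes | error $O(1/t)$ |
| SpecFW with three eigenvectors | yes | linear convergence after a burn-in |
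| FGD of any width, small start | no | error at least $1/36$ for all $t$ |

**Organization.** Section 2 explains the mechanism. Section 3 gives the construction and the main theorem, and Section 4 draws consequences. Two lemmas are proved in the appendices.

**Notation.** The symbol $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ is the operator norm. We write $e_i$ for the standard basis vectors.

## 2 Motivating the counterexample from complementarity and the power method

This section is only an explanation, and the proofs do not depend on it. We take $\tau=\infty$.

### 2.1 Observation from complementarity

A matrix $X\succeq0$ is optimal exactly when $\nabla f(X)X=0$ and $\nabla f(X)\succeq0$. Stationarity in $U$ gives only the first condition. FW enforces the second by computing the smallest eigenvalue of the gradient.

FGD enforces it indirectly, because

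$$
U_t=(I-\eta\nabla f(X_{t-1}))\cdots(I-\eta\nabla f(X_0))\,U_0
$$

is a power iteration. If the gradients converged to a matrix with a negative eigenvalue, this product would blow up. The question is therefore whether a *moving* gradient can hide a negative eigenvalue forever.

It cannot do so when the iterates, the gradients and the solution are all diagonal. In that case the flow satisfies

$$
\frac{d}{dt}\Big(\sum_i (X_\star)_{ii}\log X_{ii}-\operatorname{tr}X\Big)=2\langle\nabla f(X),X-X_\star\rangle\ge2\big(f(X)-f(X_\star)\big),
$$

which gives the rate $O(1/t)$. This is the known link with mirror descent (Amid and Warmuth, 2020). A counterexample must use gradients that do not commute.

### 2.2 Hiding a negative eigenvalue

Define

$$
\lambda_1(\varphi)=1+4\cos\varphi-4\cos^2\varphi,\qquad \lambda_2(\varphi)=1-4\cos\varphi-4\cos^2\varphi. \tag{2}
$$

Both functions take values in $[-7,2]$ and have mean $-1$. They also satisfy

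$$
\lambda_1\cos^2(\varphi/2)+\lambda_2\sin^2(\varphi/2)=1. \tag{3}
$$

Let $a(\varphi)$ be the symmetric $2\times2$ matrix with these eigenvalues whose first eigenvector is $(\cos\frac\varphi2,\sin\frac\varphi2)$. By (3), its top left entry is always $1$. So if $-a$ is a block of the gradient, the same direction is a descent direction at all times, as convexity requires at a nonoptimal stationary point.

Now let $\varphi$ increase slowly in the equation $\dot x=a(\varphi)x$. If solutions followed the eigenlines exactly, including through the eigenvalue crossings, they would all decay at average rate $1$.

Two things are needed to realize this.

1. *A clock that never stops.* We use a spiral valley of the classical kind (Palis and de Melo, 1982; Absil et al., 2005), placed inside the rank-one matrices.
2. *Exact transport of one eigenspace.* Rotation causes a small leak between the eigenspaces, which would restore growth. We cancel the leak by a correction to the gradient. The idea resembles counterdiabatic driving in quantum control (Berry, 2009) and the exchange of expanding and contracting directions in Bochi (2002).

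The main task is to obtain both from a single strongly convex function, in a way that is stable under the nonlinear dynamics. Other counterexamples in smooth convex optimization appear in Bolte and Pauwels (2022).

## 3 The counterexample and its guarantees

### 3.1 The objective function

**Coordinates.** Fix $n\ge5$. Let $V=\operatorname{span}(e_1,e_2,e_3)$ and $W=V^\perp$, with orthogonal projectors $I_V$ and $I_W$. Put $X_V=I_VXI_V$ and $X_\perp=X-X_V$.

We describe $v\in V$ by its length $r$, its angle $\pi/10+s$ with $e_3$, and its azimuth $\varphi$ around $e_3$. Write $\hat v=v/r$ and

$$
\mathcal D_c=\{v\in V: |r-1|<c,\ |s|<c\}\qquad(c\le1/4).
$$

For a symmetric $X$ with $X_{33}>0$, set

$$
u(X)=\frac{Xe_3}{\sqrt{X_{33}}},\qquad v(X)=I_Vu(X),\qquad p(X)=I_Wu(X),\qquad E(X)=X-u(X)u(X)^\top.
$$

The Schur complement $E(X)$ satisfies $E(X)e_3=0$, and it is positive semidefinite whenever $X$ is.

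Choose a smooth function $\chi_1$ with compact support in $\mathcal D_{1/5}$ that equals $1$ on $\mathcal D_{1/10}$. Choose a smooth $\chi_2$ that equals $1$ on $[0,1/20]$ and $0$ on $[1/10,\infty)$. Both take values in $[0,1]$. Define

$$
\chi(X)=\chi_1(v)\,\chi_2(\|X-vv^\top\|),\qquad v=v(X),
$$

and extend it by zero. This function is smooth with compact support, and $\|X\|>1/2$ on its support. Every product with a cutoff below is also extended by zero.

**The rotating planes.** For $v\in\mathcal D_{1/4}$, let $t_1,t_2\in V$ be the unit vectors in the directions of increasing $s$ and $\varphi$. Put

$$
q_j=\cos(\varphi/2)\,t_j+\sin(\varphi/2)\,e_{3+j},\qquad P_1=q_1q_1^\top+q_2q_2^\top,\qquad P_2=I-\hat v\hat v^\top-P_1 .
$$

Adding $2\pi$ to $\varphi$ only changes the sign of $q_j$. Thus $P_1$ and $P_2$ are well-defined smooth projectors that depend only on $\hat v$. By (3), the matrix

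$$
B_0(v)=\lambda_1P_1+\lambda_2P_2-(I_V-\hat v\hat v^\top)+I_W
$$

has $(B_0)_V=0$. It also satisfies $B_0v=0$.

Let $B(X)=\chi(X)B_0(v(X))$, and let $K\ge1$ bound $B$ and its first two derivatives. Set

$$
a_0=\frac1{8Kn},\qquad \Lambda=6+8K^2+\frac K{a_0},
$$

and let $\Psi$ apply $x\mapsto a_0\sin(x/a_0)$ to each entry of a matrix. The first part of the objective is

$$
f_1(X)=\tfrac12\|X_V\|^2+\tfrac\Lambda2\|X_\perp\|^2+\langle I_W-I_V,X\rangle-\langle B(X),\Psi(X_\perp)\rangle .
$$

**The clock.** Let $\varepsilon\in(0,1/10]$ be a small absolute constant, and put $g(\psi)=2-\cos\psi-\varepsilon\sin\psi$. On $\mathcal D_{1/4}$ define

$$
\sigma(v)=e^{-\varepsilon/s}\,g(\varphi-1/s)\quad\text{for }s>0,\qquad \sigma(v)=0\quad\text{for }s\le0 .
$$

This function is $C^\infty$. Let $\Gamma(v)$ be the gradient of $X\mapsto\sigma(v(X))$ at $X=vv^\top$. Then $\Gamma=\Gamma_V$, and the chain rule gives $\Gamma v=\frac12\nabla\sigma(v)$. Set

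$$
A_0(v)=(1-r^2)\hat v\hat v^\top+\lambda_1P_1+\lambda_2P_2-\Gamma(v),
$$

$$
F(v)=(I+\eta A_0(v))v=\big(1+\eta(1-r^2)\big)v-\tfrac\eta2\nabla\sigma(v). \tag{4}
$$

**The correction.** Write $P_i^+=P_i(F(v))$. Choose $\eta_1>0$ such that $F(v)\in\mathcal D_{1/4}$ and $\|P_2^+-P_2\|_{\rm op}\le1/2$ for all $v\in\mathcal D_{1/5}$ and $\eta\in[0,\eta_1]$. Define

$$
\Theta=\frac1\eta P_2^+(I+\eta A_0)P_1=\frac{P_2^+-P_2}{\eta}P_1+P_2^+A_0P_1,
$$

$$
D=-(P_2P_2^+P_2+I-P_2)^{-1}P_2\Theta,\qquad S=D+D^\top,\qquad A=A_0+S .
$$

Since $P_2^+-P_2$ vanishes at $\eta=0$, these matrices are smooth in $(v,\eta)$ up to $\eta=0$.

We have $D=P_2DP_1$, so $Sv=0$ and $D^\top P_1=0$. Moreover $P_2(P_2^+D+\Theta)=0$. The columns of $P_2^+D+\Theta$ lie in the range of $P_2^+$, where $P_2$ is injective. Hence $P_2^+D=-\Theta$, and we obtain the two identities

$$
(I+\eta A(v))\,v=F(v),\qquad P_2(F(v))\,(I+\eta A(v))\,P_1(v)=0. \tag{5}
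$$

The second identity is the exact transport described in Section 2.2.

For $s\le0$ we have $\Gamma=0$ and $P_2^+=P_2$, so $S=0$. By smoothness, $\sigma$, $\Gamma$ and $S$ vanish to infinite order at $s=0$, uniformly in $\eta$. For a small $s_1>0$, the second part of the objective is

$$
f_2(X)=\chi(X)\,\chi_2(|s|/s_1)\,\big[\sigma(v)-\langle S(v),X-vv^\top\rangle\big],\qquad v=v(X).
$$

**The entrance.** The last part guides small starting points into the spiral. It uses the tendency of small starts to follow a rank-one trajectory (Li et al., 2021).

For a large $\varphi_0$, put $\xi_1=\varphi_0+1$. Let $u_0\in V$ be the unit vector with $s=1/\xi_1$ and $\varphi=\xi_1$. Write

$$
P=u_0u_0^\top,\qquad \Pi=I-P,\qquad Q=P-\Pi/4 .
$$

Let $\theta$ be a smooth convex function with $\theta'=-1$ on $(-\infty,1/16]$ and $\theta=0$ on $[1/8,\infty)$. For a constant $c_0>0$, define

$$
f_3(X)=c_0\,\theta(\langle Q,X\rangle),\qquad f=f_1+f_2+f_3 .
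$$

Only $f_2$ depends on $\eta$. The constants are chosen in the order $\varepsilon,\eta_1,s_1,c_0,\eta_0,\varphi_0,\alpha$, where $\eta_0\le\min\{1,\eta_1\}$ and $\alpha$ appear in Theorem 2.

**Lemma 1.** *If $s_1$ is small enough, then for every $\eta\in[0,\eta_1]$ the function $f$ is $C^\infty$, its Hessian is bounded independently of $\eta$, and the following hold.*

*(a) $\nabla^2f(X)[H,H]\ge\frac12\|H\|^2+5\|H_\perp\|^2$ for all symmetric $X$ and $H$.*

*(b) Let $\tilde\sigma(v)=\chi_1(v)\chi_2(|s|/s_1)\sigma(v)$. For $v\in V$ with $v_3>0$,*
$$
-\nabla(f_1+f_2)(vv^\top)\,v=(1-r^2)v-\tfrac12\nabla\tilde\sigma(v).
$$

*(c) If $v\in\mathcal D_{1/10}$ and $|s|<s_1/20$, then $-\nabla(f_1+f_2)(vv^\top)=A(v)$.*

*(d) For $\tau\in[1,\infty]$, the solution of (1) is $X_\star=\kappa I_V$ with $\kappa=\min\{1,\tau/3\}$. Its dual slack is $Z_\star=\nabla f(X_\star)+(1-\kappa)I=(2-\kappa)I_W$.*

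The proof is in Appendix A. In particular $\operatorname{rank}X_\star+\operatorname{rank}Z_\star=n$, so strict complementarity holds, with eigengap at least $1$.

### 3.2 Theoretical guarantees

**Theorem 2.** *For every $n\ge5$ there are constants $\beta,\alpha,\eta_0>0$ with the following property. For each $\eta\in[0,\eta_0]$ there is a $C^\infty$ function $f$ that is $\frac12$-strongly convex and $\beta$-smooth, such that for every $\tau\in[1,\infty]$ (with $\tau=\infty$ if $\eta=0$):*

*(i) Problem (1) has a unique solution $X_\star$. It has rank three and is strictly complementary, with eigengap at least $1$.*

*(ii) For every $k\ge1$ and every $U_0\in\mathbb R^{n\times k}$ with $\|U_0\|\le\alpha$, the iterates of FGD satisfy, for all $t\ge0$,*

$$
\operatorname{tr}X_t\le2,\qquad \|X_t-X_\star\|\ge\tfrac13,\qquad f(X_t)-f(X_\star)\ge\tfrac1{36}. \tag{6}
$$

*For $\eta>0$, this remains true if each $\nabla f(X_t)$ is replaced by $\nabla f(X_t)+\Delta_t$, where $\Delta_t$ is symmetric and $\|\Delta_t\|\le\alpha e^{-\eta t}$.*

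*(iii) Let $\eta>0$ and $\Delta_t=0$. For every $U_0$ in this ball outside a proper linear subspace, the limit points of $X_t$ form a circle of rank-one matrices. If $k\ge2$, the factors of these matrices are strict saddle points.*

**Discussion on the assumptions.** The theorem covers square and wider factors, small multiples of the identity, and every random start supported in the ball. The objective depends on the step size, but the constants do not. There is no conflict with saddle avoidance theorems, because the iterates do not converge to any single saddle.

**Preparation of the proof.** We trap the iterates in a thin region that winds around the circle. Define

$$
\Omega(\varphi)=\frac{2\sin^2(\pi/10)}{\varepsilon}\,e^{\varepsilon\varphi},\qquad
w_1=15-4\sin\varphi+\sin2\varphi,\qquad w_2=24+4\sin\varphi+\sin2\varphi .
$$

The quantity $\Omega$ will be approximately the time the clock needs to turn one radian. The weights satisfy

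$$
\lambda_i+w_i'=-1,\qquad w_1\ge10,\qquad 1\le w_2-w_1\le17. \tag{7}
$$

Let $\nu_i(X)=\big(\operatorname{tr}[P_i(v(X))E(X)]\big)^{1/2}$. These two numbers measure how far $X$ is from having rank one.

**Definition 3 (Trap).** The set $\mathcal K$ consists of the matrices $X\succeq0$ with $X_{33}>0$ such that $v(X)$ has $s>0$ and some real representative $\varphi\ge\varphi_0$ of its azimuth satisfies

$$
|\varphi-1/s|\le\varepsilon^2,\quad |r-1|\le\varepsilon,\quad \|p(X)\|\le e^{-18\Omega(\varphi)},\quad \nu_i(X)\le e^{-w_i(\varphi)\Omega(\varphi)}\ \ (i=1,2).
$$

Below, $o(1)$ denotes a quantity that tends to zero as $\varphi\to\infty$, uniformly in all other variables. The next lemma is proved in Appendix B.

**Lemma 4.** *Let $\varepsilon$ and $\eta_0$ be small enough, and let $\varphi_0$ be large enough. Suppose that $\eta\in(0,\eta_0]$, $\tau\ge1$ and $X\in\mathcal K$, and that $\Delta$ is symmetric with $\|\Delta\|\le e^{-20\Omega(\varphi)}$. Let $X^+$ result from one step of Algorithm 1 with gradient $\nabla f(X)+\Delta$. Then $X^+\in\mathcal K$, and*

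$$
\frac\eta2\le\Omega(\varphi)(\varphi^+-\varphi)\le2\eta,\qquad 20\big(\Omega(\varphi^+)-\Omega(\varphi)\big)\le\eta,
$$

$$
|r^+-1|\le\max\{(1-\eta)|r-1|+\eta\,o(1),\ o(1)\}.
$$

*Moreover, $\|X-v(X)v(X)^\top\|=o(1)$ on $\mathcal K$.*

**Proof of Theorem 2.** Lemma 1 gives the properties of $f$ and part (i). We first treat $\eta>0$, allowing the errors $\Delta_t$.

*Step 1: leaving the origin.* Put $\mathcal G(U)=-\nabla(f_1+f_2)(UU^\top)U$. On the ball $\|U\|\le2$, this map has a Lipschitz constant $C_1\ge1$ that is independent of $k$, $\eta$ and $\varphi_0$. Choose $c_0=4C_1$, and take $\eta_0C_1$ small.

Suppose that $\|PU\|^2\le1/16$ and $\|\Pi U\|\le3\alpha$. The matrices $PUU^\top P$ and $\Pi UU^\top\Pi$ lie outside the support of $\chi$, where

$$
-\nabla(f_1+f_2)(X)=I_V-I_W-X_V-\Lambda X_\perp .
$$

In both cases $u_0$ is an eigenvector of this matrix. Hence $\Pi\mathcal G(PU)=0$ and $P\mathcal G(\Pi U)=0$, and so

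$$
\|\Pi\mathcal G(U)\|\le C_1\|\Pi U\|,\qquad \|P\mathcal G(U)\|\le C_1\|PU\|.
$$

Also $\langle Q,UU^\top\rangle\le1/16$, so $\nabla f_3=-c_0Q$. The rescaling is inactive, and $U^+=U+\eta\mathcal G(U)+\eta c_0QU-\eta\Delta U$. Therefore

$$
\|\Pi U^+\|\le\|\Pi U\|+\eta\|\Delta\|,\qquad \|PU^+\|\ge(1+3\eta C_1)\|PU\|-\eta\|\Delta\|. \tag{8}
$$

Let $T_1$ be the first time with $\|PU_t\|^2>1/16$. Since $\sum_t\eta\|\Delta_t\|\le2\alpha$, induction gives $\|\Pi U_t\|\le3\alpha$ for all $t\le T_1$. So $X_t$ stays within $O(\alpha)$ of a matrix of rank at most one up to that time.

If $T_1=\infty$, we go directly to the end of Step 3. Otherwise $\|PU_{T_1}\|^2\le1/8$, because $\eta_0$ is small.

*Step 2: reaching the trap.* Consider the unperturbed iteration started at time $T_1$ from $PU_{T_1}$. By Lemma 1(b), it has the form $v_tq^\top$ with a fixed unit vector $q$ and with $v_t\in V$. Before rescaling,

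$$
v^+=v+\eta\big[(1-r^2)v-\tfrac12\nabla\tilde\sigma(v)-c_0\theta'(v^\top Qv)Qv\big].
$$

It starts on the ray through $u_0$, with $r\ge1/4$. It stays on that ray while $r\le4/5$, because $\nabla\tilde\sigma=0$ there. The last term only increases $r$ along the ray, and it vanishes once $r^2\ge1/8$. It also vanishes when $r\ge3/4$ and $\hat v$ is near $u_0$.

As long as $\|\hat v-u_0\|\le\xi_1^{-3}$, we have $\|\nabla\tilde\sigma(v)\|\le\varpi$, where $\varpi=O(\xi_1^2e^{-\varepsilon\xi_1})$. In each such step the direction $\hat v$ moves by $O(\eta\varpi)$, the length stays below $1+4\varpi$, and

$$
|r^+-1|\le(1-\eta/4)|r-1|+\eta\varpi .
$$

Rescaling can only move $r$ toward $1$, since $\tau\ge1$.

Put $T_2=T_1+\lceil4\eta^{-1}\log(4/\varepsilon)\rceil$. The total change of direction up to time $T_2$ is $O(\varpi\log(4/\varepsilon))$, which is less than $\xi_1^{-3}$ when $\varphi_0$ is large. So at time $T_2$,

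$$
|r-1|\le\varepsilon/2,\qquad |\varphi-\xi_1|\le1/2,\qquad |\varphi-1/s|\le\varepsilon^2/2 .
$$

The matrix $v_{T_2}v_{T_2}^\top$ has $p=0$ and $E=0$. It therefore satisfies all inequalities defining $\mathcal K$, with margins independent of $\eta$, $k$ and $U_0$.

One step of FGD is $(1+O(\eta))$-Lipschitz on $\|U\|\le2$, and $\eta(T_2-T_1)$ is bounded. Hence $\|U_t-v_tq^\top\|=O(\alpha)$ for $T_1\le t\le T_2$. For small $\alpha$, this gives $X_{T_2}\in\mathcal K$ with angle at most $\varphi_0+2$.

*Step 3: staying in the trap.* Require also $\alpha\le e^{-20\Omega(\varphi_0+2)}$. By Lemma 4, the quantity $20\Omega$ grows by at most $\eta$ per step. Induction then gives

$$
\|\Delta_t\|\le\alpha e^{-\eta t}\le e^{-20\Omega(\varphi(X_t))}\quad\text{and}\quad X_t\in\mathcal K\qquad\text{for all }t\ge T_2.
$$

In all three stages, $\operatorname{tr}X_t\le2$ and $X_t$ is within $1/10$ of a matrix of rank at most one. The distance from $X_\star=\kappa I_V$ to such matrices is $\sqrt2\kappa\ge\sqrt2/3$. Thus $\|X_t-X_\star\|\ge1/3$. Strong convexity and optimality give $f(X_t)-f(X_\star)\ge\frac14\|X_t-X_\star\|^2$, which proves (6).

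*Step 4: the limit set.* Let $\Delta_t=0$ and $PU_0\ne0$. By (8), $T_1$ is finite. By Lemma 4, the angle tends to infinity, its increments tend to zero, and $r\to1$. Also $s$, $p$ and $E$ tend to zero. So the limit points of $X_t$ are exactly the matrices $vv^\top$ with $r=1$ and $s=0$.

At such a point $\nabla f=-\lambda_1P_1-\lambda_2P_2$. This matrix annihilates $v$, so each factor $vq^\top$ is stationary. Take unit vectors $y\in V\cap v^\perp$ and $q'\perp q$. By (3), $y^\top\nabla f(vv^\top)y=-1$. Along the feasible curve $U(h)=\sqrt{1-h^2}\,vq^\top+h\,yq'^\top$ we therefore have

$$
f(U(h)U(h)^\top)=f(vv^\top)-h^2+O(h^4).
$$

This proves (iii).

*Step 5: gradient flow.* Write $f^\eta$ for the objective built with step size $\eta$. As $\eta\to0$, the functions $f^\eta$ and their gradients converge uniformly to $f^0$ and its gradient. The corresponding vector fields are uniformly Lipschitz on $\|U\|\le2$. By convergence of Euler's method, the iterate with index $\lfloor t/\eta\rfloor$ for $f^\eta$ tends to the flow of $f^0$ at time $t$. The inequalities (6) pass to the limit for every $t$. ∎

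## 4 Consequences for Other Algorithms and Models

**Eigenvector methods succeed.** We use Theorem 3 of Ding et al. (2020). It assumes a unique, strictly complementary solution over the spectrahedron, with eigengap $\delta$, and the growth condition $f(X)-f(X_\star)\ge\gamma\|X-X_\star\|^2$. It states that SpecFW with at least $\operatorname{rank}X_\star$ eigenvectors per step has error at most $8\beta/t$. After $72\beta^3/(\gamma\delta^2)$ steps, the error contracts by the factor $1-\min\{\gamma/(4\beta),\delta/(12\beta)\}$ at each step.

**Corollary 5.** *For $\tau=1$, SpecFW with three eigenvectors solves the instances of Theorem 2 to accuracy $\epsilon$ in $O(1+\log(1/\epsilon))$ iterations, from every starting point in the spectrahedron. The implied constant depends only on $n$.*

*Proof.* By Lemma 1, $X_\star=I_V/3$ has trace one, so it also solves the problem over the spectrahedron. The cited theorem applies with $\gamma=1/4$ and $\delta=5/3$. ∎

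**Polynomial objectives.** Bounded gradient trajectories of analytic functions converge (Absil et al., 2005), so the spiral itself cannot occur for them. Nevertheless, no uniform rate is possible.

**Corollary 6.** *Let $\tau=1$, $\eta\in(0,\eta_0]$ and $T\ge1$. There is a polynomial $\tilde f$ that is $\frac14$-strongly convex and $(\beta+1)$-smooth on the feasible set, and that has the same solution and dual slack as $f$, with the following property. For every $k$ and every $\|U_0\|\le\alpha$, FGD on $\tilde f$ satisfies $\|X_t-X_\star\|\ge1/4$ for all $t\le T$.*

*Proof.* Approximate $f$ by a polynomial in the $C^2$ norm on $\{\|X\|\le2\}$. Add a small linear term so that the gradients agree at $X_\star$. If the resulting $C^2$ error is $\rho$, the first $T$ iterates change by at most $C\rho e^{C\eta T}$, uniformly in $k$ and $U_0$. Now take $\rho$ small and use (6). ∎

**Rectangular factorizations.** The nuclear-norm problem $\min_Z\ell(Z)+\mu\|Z\|_*$ is commonly solved by gradient descent on

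$$
\Phi(L,R)=\ell(LR^\top)+\tfrac\mu2\big(\|L\|^2+\|R\|^2\big),\qquad L,R\in\mathbb R^{n\times k}.
$$

**Corollary 7.** *For $n\ge5$ and every sufficiently small $\eta>0$, there are a smooth convex $\ell$ and a number $\mu>0$ with the following property. For every $k\ge3$ and every start in a fixed ball around the origin, gradient descent on $\Phi$ satisfies $\Phi(L_t,R_t)\ge\inf\Phi+1/36$ for all $t$.*

*Proof.* Take $f$ from Theorem 2, with $\tau=\infty$. Choose $\mu$ so that $\|\nabla f(X)\|_{\rm op}\le2\mu-1$ for all $\|X\|\le3$ and all $\eta\le\eta_0$. Assume $\eta\le1/(4\mu)$, and put

$$
\ell(Z)=f\big(\tfrac12(Z+Z^\top)\big)-\mu\operatorname{tr}Z .
$$

With $U=(L+R)/2$ and $N=(L-R)/2$, we have

$$
\Phi=f(UU^\top-NN^\top)+2\mu\|N\|^2 .
$$

Writing $G_t=\nabla f(U_tU_t^\top-N_tN_t^\top)$, the iteration becomes

$$
U_{t+1}=(I-\eta G_t)U_t,\qquad N_{t+1}=\big(I+\eta(G_t-2\mu I)\big)N_t .
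$$

Suppose that $\|U_0\|\le\alpha$ and $\|N_0\|^2\le\min\{1,\alpha/\beta\}$. As long as $\operatorname{tr}X_t\le2$, we get $\|N_t\|\le e^{-\eta t}\|N_0\|$. Thus $\Delta_t=G_t-\nabla f(X_t)$ has norm at most $\alpha e^{-\eta t}$. By induction on $t$, Theorem 2(ii) applies at all times.

Convexity gives $\Phi(L_t,R_t)\ge f(X_t)\ge f(X_\star)+1/36$. The value $f(X_\star)$ is attained by $L=R$ with $LL^\top=X_\star$. ∎

**Infinite width.** Let a distribution of vectors evolve by $\dot u=-\nabla f(\mathbb E\,uu^\top)u$. This is the mean-field flow of Chizat and Bach (2018) for the feature map $u\mapsto uu^\top$. Its second moment solves the same equation as $X_t$. By Theorem 2 with $\eta=0$, every initial distribution with $\mathbb E\|u\|^2\le\alpha^2$ stays a constant away from the optimal value. This includes the uniform distribution on a small sphere.

## 5 Discussion

Strict complementarity and strong convexity give global guarantees for methods that inspect the spectrum of the gradient. They do not do so for plain factored gradient descent, however many columns it uses.

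The example is a worst-case construction. It relies on an exact cancellation tuned to the step size, and we make no claim about persistent noise, momentum or line search. We leave three questions open.

- **Least squares.** The degree in Corollary 6 is not bounded. Can FGD need exponentially many steps in $n$ on a convex quadratic with polynomial condition number?
- **Random step sizes.** For a fixed smooth convex $f$ and $k\ge n$, does FGD reach the optimal value for almost every small step size and almost every start?
- **Small dimension.** Does a counterexample exist with $n\le4$?

## Appendix A: Proof of Lemma 1

**Part (a).** We have $\|\Psi(X_\perp)\|\le na_0$. The scalar function defining $\Psi$ has first derivative bounded by $1$ and second derivative bounded by $1/a_0$. So the second derivative of $\langle B(X),\Psi(X_\perp)\rangle$ in direction $H$ has absolute value at most

$$
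Kna_0\|H\|^2+2K\|H\|\|H_\perp\|+\frac K{a_0}\|H_\perp\|^2\le\frac14\|H\|^2+\Big(8K^2+\frac K{a_0}\Big)\|H_\perp\|^2 .
$$

By the choice of $\Lambda$, this gives $\nabla^2f_1[H,H]\ge\frac34\|H\|^2+5\|H_\perp\|^2$.

On the support of $f_2$, the bracket in its definition and its first two derivatives are $O(s_1^3)$, because $\sigma$ and $S$ vanish to infinite order at $s=0$. The first two derivatives of the cutoffs are $O(s_1^{-2})$. Hence $|\nabla^2f_2[H,H]|\le\frac14\|H\|^2$ for small $s_1$, uniformly in $\eta$.

Finally, $f_3$ is convex with bounded Hessian. This proves (a) and the upper bound on the Hessian of $f$.

**Parts (b) and (c).** At $X=vv^\top$ with $v\in V$, we have $X_\perp=0$. Since $B_V=0$,

$$
-\nabla f_1(vv^\top)=I_V-vv^\top-I_W+B(vv^\top).
$$

Applied to $v$, this gives $(1-r^2)v$. For $v\in\mathcal D_{1/10}$, it equals $(1-r^2)\hat v\hat v^\top+\lambda_1P_1+\lambda_2P_2$.

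Next consider the function $\langle S(v(X)),X-v(X)v(X)^\top\rangle$. It vanishes at $X=vv^\top$. If $\dot v$ is the derivative of $v(X)$ in direction $H$, then the derivative of this function at $vv^\top$ is

$$
\langle S,H-\dot vv^\top-v\dot v^\top\rangle=\langle S,H\rangle,
$$

because $Sv=0$. Thus $\nabla f_2(vv^\top)$ is the gradient of $\tilde\sigma(v(X))$ minus $\chi_1(v)\chi_2(|s|/s_1)S(v)$. The first of these matrices is supported on $V\times V$ and maps $v$ to $\frac12\nabla\tilde\sigma(v)$. The second annihilates $v$. This proves (b). Where the cutoffs equal one, $\nabla f_2(vv^\top)=\Gamma-S$, which proves (c).

**Part (d).** The vector $v(\kappa I_V)$ is parallel to $e_3$, so $\chi$ vanishes near $\kappa I_V$. Also $\langle Q,\kappa I_V\rangle=\kappa/2>1/8$, so $f_3$ vanishes there too. Therefore

$$
\nabla f(\kappa I_V)=(\kappa-1)I_V+I_W .
$$

The optimality conditions hold with trace multiplier $1-\kappa$, which is zero unless the trace constraint is active. Uniqueness follows from (a). ∎

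## Appendix B: Proof of Lemma 4

Write $v,p,u,E,\nu_i$ for the values at $X$, and put $\Omega=\Omega(\varphi)$, $\xi=1/s$ and $\psi=\varphi-\xi$. The symbol $O(\varepsilon)$ hides absolute constants. All other constants are independent of $\varphi_0$, $\eta$ and $X$. Until the last step we ignore the rescaling, so that

$$
X^+=MXM,\qquad M=I-\eta(\nabla f(X)+\Delta).
$$

**Size of the errors.** Write $E=YY^\top$. Then $e_3^\top Y=0$ and $\nu_i=\|P_iY\|$. Since $e_3^\top\hat v\ge1/2$, the identity $e_3^\top Y=0$ gives $\|\hat v^\top Y\|\le2\|(P_1+P_2)Y\|$. Hence $\|Y\|\le3(\nu_1+\nu_2)$. By (7) and the definition of $\mathcal K$,

$$
\|E\|\le Ce^{-20\Omega},\qquad d:=\|X-vv^\top\|+\|\Delta\|\le Ce^{-18\Omega}. \tag{9}
$$

This proves the last assertion of the lemma.

The angle between $v$ and $u_0$ is at most $\pi/5+o(1)$ as $\varphi_0\to\infty$, so $v^\top Qv>1/4$. Thus $f_3$ vanishes near $X$ and $vv^\top$. For large $\varphi_0$, Lemma 1(c) gives $-\nabla f(vv^\top)=A(v)$.

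We repeatedly use the following fact.

**(∗)** A smooth function of $(X,\Delta,\eta)$ that vanishes at $\eta=0$ is $\eta$ times a smooth function. On a compact set, its Lipschitz constant in $(X,\Delta)$ is therefore $O(\eta)$.

**Step 1: the clock.** Apply (∗) to $v(X^+)-v(X)$, comparing $(X,\Delta)$ with $(vv^\top,0)$. By (5),

$$
v^+=F(v)+O(\eta d).
$$

For $s>0$,

$$
\partial_\varphi\sigma=e^{-\varepsilon\xi}g'(\psi),\qquad \partial_s\sigma=\xi^2e^{-\varepsilon\xi}(g'+\varepsilon g)(\psi).
$$

Put $\zeta=\big[2r^2(1+\eta(1-r^2))\big]^{-1}=\frac12(1+O(\varepsilon))$. By (4), the vector $F(v)$ is parallel to $v-\eta\zeta r^2\nabla\sigma(v)$. Taylor expansion in spherical coordinates gives

$$
\varphi^+-\varphi=\eta e^{-\varepsilon\xi}\Big[-\frac{\zeta g'(\psi)}{\sin^2(\pi/10+s)}+o(1)\Big],\qquad
\xi^+-\xi=\eta e^{-\varepsilon\xi}\big[\zeta\xi^4(g'+\varepsilon g)(\psi)+o(1)\big]. \tag{10}
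$$

Indeed, the remainders are bounded by $\eta$ times a power of $\xi$ times $e^{-2\varepsilon\xi}+d$. By (9), they are $\eta e^{-\varepsilon\xi}o(1)$.

For $|\psi|\le\varepsilon^2$ we have $g'(\psi)=\sin\psi-\varepsilon\cos\psi=-\varepsilon(1+O(\varepsilon))$. So for large $\varphi_0$,

$$
\Omega\,(\varphi^+-\varphi)=\eta(1+O(\varepsilon)). \tag{11}
$$

In particular $\varphi^+>\varphi\ge\varphi_0$. Next,

$$
(g'+\varepsilon g)(\psi)=(1-\varepsilon^2)\sin\psi+2\varepsilon(1-\cos\psi).
$$

For $\varepsilon^2/2\le|\psi|\le\varepsilon^2$, this has the sign of $\psi$ and absolute value at least $\varepsilon^2/4$. In that range the term with $\xi^4$ dominates in (10), so $\psi^+-\psi$ has the sign opposite to $\psi$. Throughout $|\psi|\le\varepsilon^2$ we also have $|\psi^+-\psi|=o(1)$. Hence $|\psi^+|\le\varepsilon^2$.

For the length, (4) gives $r^+=r(1+\eta(1-r^2))+\eta\,o(1)$. Thus

$$
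|r^+-1|\le(1-\eta)|r-1|+\eta\,o(1)\le\varepsilon .
$$

Finally, let $w$ be one of $w_1$, $w_2$, $18$ and $20$. Since $(w\Omega)'=(w'+\varepsilon w)\Omega$, equation (11) implies

$$
(w\Omega)(\varphi^+)-(w\Omega)(\varphi)=\eta\big(w'(\varphi)+O(\varepsilon)\big). \tag{12}
$$

For small $\varepsilon$, (11) and (12) give the two bounds on the angle stated in the lemma.

**Step 2: the Schur complement.** Define

$$
T=M-\frac{Mu\,e_3^\top M}{e_3^\top Mu}.
$$

For every vector $y$, we have $y^\top E(X^+)y=\min_h\,(y-he_3)^\top X^+(y-he_3)$. Choose $h$ so that $y-he_3$ is orthogonal to $Mu$. Since $X^+=(Mu)(Mu)^\top+MYY^\top M$, this shows that $E(X^+)\preceq TYY^\top T^\top$. Therefore

$$
\nu_i^+\le\|P_i(v^+)TY\|.
$$

The matrix $(P_i(v^+)T-P_i(v))(I-e_3e_3^\top)$ vanishes at $\eta=0$. Apply (∗) to it, again comparing with $(vv^\top,0)$. At that point $M$ equals $\bar M:=I+\eta A(v)$, and $P_i(F(v))\bar Mv=0$ by (5). We obtain

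$$
P_i(v^+)TY=P_i(F(v))\,\bar M\,(P_1Y+P_2Y)+O(\eta d\|Y\|).
$$

Since $\nabla\sigma$, $\Gamma$ and $S$ are $o(1)$,

$$
P_i(F(v))=P_i+\eta\,o(1),\qquad \bar MP_j=(1+\eta\lambda_j)P_j+\eta\,o(1).
$$

Moreover $P_2(F(v))\bar MP_1=0$ *exactly*, by (5). For $\eta_0<1/7$, it follows that

$$
\begin{aligned}
\nu_1^+&\le\big(1+\eta(\lambda_1+o(1))\big)\nu_1+\eta\nu_2+C\eta d(\nu_1+\nu_2),\\
\nu_2^+&\le\big(1+\eta(\lambda_2+o(1))\big)\nu_2+C\eta d(\nu_1+\nu_2).
\end{aligned}
$$

By (7), (9) and the definition of $\mathcal K$,

$$
e^{w_1\Omega}\nu_2\le e^{-\Omega},\qquad e^{w_i\Omega}d(\nu_1+\nu_2)\le Ce^{-\Omega}\quad(i=1,2).
$$

Hence $e^{w_i\Omega}\nu_i^+\le1+\eta(\lambda_i+o(1))$. Combining this with (12) and $\lambda_i+w_i'=-1$ yields

$$
e^{(w_i\Omega)(\varphi^+)}\nu_i^+\le\exp\big(\eta(-1+O(\varepsilon)+o(1))\big)\le1 .
$$

**Step 3: the component $p$.** Let $h(v,p)=f((v+p)(v+p)^\top)$. Apply (∗) to $p(X^+)-p(X)$, this time comparing with $(uu^\top,0)$. This gives

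$$
p^+=p-\tfrac\eta2\nabla_ph(v,p)+O\big(\eta(\|E\|+\|\Delta\|)\big).
$$

We have $\nabla_ph(v,0)=0$, because $A(v)v\in V$. Put $J=\frac12\nabla_p^2h(v,0)$. For $y\in W$, let $H=vy^\top+yv^\top$. Then $H=H_\perp$ and $\|H\|^2=2r^2\|y\|^2$. By Lemma 1(a) and $\lambda_i\le2$,

$$
y^\top Jy=-y^\top A(v)y+\tfrac12\nabla^2f(vv^\top)[H,H]\ge\big(-2-o(1)+\tfrac{11}2r^2\big)\|y\|^2\ge2\|y\|^2 .
$$

So for $\eta_0$ small enough that $\eta J\preceq I$,

$$
\|p^+\|\le(1-2\eta)\|p\|+C\eta\big(\|p\|^2+\|E\|+\|\Delta\|\big).
$$

By (9), $e^{18\Omega}\|p^+\|\le1-2\eta+\eta\,o(1)$. Using (12) with $w=18$, we get $\|p^+\|\le e^{-18\Omega(\varphi^+)}$.

**Step 4: rescaling.** Steps 1–3 show that $MXM\in\mathcal K$. Multiplying it by a factor in $(0,1)$ leaves $s$ and $\varphi$ unchanged and does not increase $r$, $\|p\|$, $\nu_1$ or $\nu_2$. If such a rescaling occurs, then

$$
(r^+)^2+\|p^+\|^2+\operatorname{tr}E^+=\tau\ge1,
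$$

so $r^+\ge1-o(1)$. Thus $X^+\in\mathcal K$ in this case as well, and the stated bound on $|r^+-1|$ holds. ∎
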